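\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Neg}{\mathcal N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Negative curves in positive characteristic]{On the self-intersections of negative curves in positive characteristic and Zariski denominators}
\author{Claude}
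\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded negativity fails in characteristic $p$, and in the standard counterexamples the self-intersections have the form $ap^e+b$. Cheng and van Dobben de Bruyn asked whether finitely many such sequences account for all the negative curves on any given surface. They proposed a relative version of this statement as a substitute for the bounded negativity conjecture in positive characteristic. In this note we answer both questions in the negative. For every prime $p$ we construct a smooth projective rational surface on which every interval $[N,N+c\sqrt N]$ contains the number $-C^2$ for some integral curve $C$. The same holds for the reductions modulo all primes $p\geq 7$ of a single surface defined over $\Q$. We deduce that on these surfaces the denominators of Zariski decompositions take polynomially many values.
\end{abstract}

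\maketitle

\section{Introduction}

Curves of negative self-intersection control much of the theory of linear series on a surface. They support the negative parts of Zariski decompositions, and by \cite{BPS} the denominators of these decompositions are bounded exactly when the self-intersections are. For a smooth projective surface $X$ over an algebraically closed field we set
$$
\Neg(X):=\{-C^2 : C\subset X \text{ an integral curve with } C^2<0\}.
$$
The bounded negativity conjecture predicts that $\Neg(X)$ is finite in characteristic zero, see \cite{BHK}.

In characteristic $p$ this is false. If $D$ is a curve of genus $g\geq 2$ over $\F_p$, the graph of the $e$-th power of Frobenius in $D\times D$ has self-intersection $(2-2g)p^e$, see \cite[Exercise V.1.10]{Har}. Cheng and van Dobben de Bruyn \cite{CvD} showed that bounded negativity fails even on rational surfaces. Their curves lie on a blow-up of the plane depending on an integer $m$, and have self-intersection $\frac{3-m}{m}p^e-\frac 3m$.

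It is natural to suspect that Frobenius is the only source of unbounded negativity, and that $\Neg(X)$ reflects this. In \cite[Section 4]{CvD} the authors ask whether for every $X$ there are finitely many pairs $(a_i,b_i)\in\Q^2$ such that each negative curve satisfies
\begin{equation}\label{eq:question}
C^2=a_ip^e+b_i\quad\text{for some $i$ and some $e$}.
\end{equation}
Failing that, they ask whether the self-intersections are ``not too scattered'' in some other way. They also ask, in \cite[Question 4.9]{CvD}, whether one finite set of pairs works for all fibres of positive characteristic of a smooth projective surface over a finitely generated integral base. They observe that a positive answer would imply the bounded negativity conjecture in characteristic zero, and put the statement forward as its analogue in positive characteristic.

Condition (\ref{eq:question}) allows only $O(\log M)$ elements of $\Neg(X)$ below $M$. We show that there can be at least a constant times $\sqrt M$ of them. Let us say that a set of positive integers has \emph{square root gaps} if for some $c>0$ it meets every interval $[N,N+c\sqrt N]$ with $N\geq1$.

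\begin{thm}\label{thm:rational}
For every prime $p$ there is a smooth projective rational surface $X$ over $\overline\F_p$ such that $\Neg(X)$ has square root gaps.
\end{thm}

The phenomenon is not confined to surfaces built for one particular prime.

\begin{thm}\label{thm:arith}
Let $F(x,z)=xz(x^{10}+11x^5z^5-z^{10})$ and let $S\subset\PP^3$ be the surface $F(x,z)=F(t,w)$. Let $X$ be the blow-up of $S$ at the $23$ points other than $(x:z:t:w)=(0:0:0:1)$ in which it meets the lines $x=z=0$ and $t=w=0$. Then $X$ is smooth and projective over $\Z[1/30]$, and $\Neg(X_{\overline\F_p})$ has square root gaps for every prime $p\geq7$.
\end{thm}

The proofs combine two operations. Pulling back by Frobenius on one factor of $D\times D$ multiplies the self-intersection of a curve by $q=p^e$, but leaves unchanged its degree on the fibres of one projection. On a suitable surface derived from $D\times D$, one of these fibres contains a $(-1)$-curve, and contracting it adds roughly a multiple of the square of that degree. We apply both operations to the curves residual to the diagonal in the fibre products $D\times_ED$, where $D\to E$ runs through maps of degree $d$ to an elliptic curve. These curves all have the same self-intersection, while $d$ can be prescribed up to a bounded error. The outcome is a family of curves with
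$$
-C^2=\alpha q-\beta d^2+O(d),
$$
where $\alpha,\beta>0$ are constants and the parameters $q$ and $d$ are independent.

Several ingredients are classical. The relation between the surface $F(x,z)=F(t,w)$ and a product of curves is due to Shioda and Katsura \cite{SK}, and the rational parametrization used for Theorem \ref{thm:rational} is Shioda's \cite{Shi}. Transporting Frobenius graphs from a product of curves to a quotient is the mechanism behind \cite{CvD}. Maps to elliptic curves were used in \cite{BHK} to produce infinitely many curves of a fixed negative self-intersection.

In positive characteristic, finiteness statements often survive in the weaker form that a set is described by sums of powers of $p$, or by a finite automaton, see \cite{Der}. Neither description is available here.

\begin{cor}\label{cor:sparse}
Let $X$ be one of the surfaces over $\overline\F_p$ in Theorems \ref{thm:rational} and \ref{thm:arith}.
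\begin{enumerate}
\item[1)] The set $\Neg(X)$ is not contained in a finite union of sets of the form
$$\{b+a_1p^{e_1}+\dots+a_rp^{e_r}: e_1,\dots,e_r\geq 0\},\qquad a_1,\dots,a_r,b\in\Q.$$
\item[2)] Every automatic set, in any base, which contains $\Neg(X)$ has positive upper density.
\end{enumerate}
In particular (\ref{eq:question}) fails, and \cite[Question 4.9]{CvD} has a negative answer, even over a base which is flat over $\Z$.
\end{cor}

For the proof see Section \ref{sec:app}, where we also treat the denominators of Zariski decompositions and of volumes (Corollary \ref{cor:zariski}). Our curves depend on Frobenius in an essential way, and we make no claim about bounded negativity in characteristic zero.

\section{Preliminaries}

Unless stated otherwise we work over $k=\overline\F_p$, and curves are integral. A set of positive integers has \emph{bounded gaps} if for some $c>0$ it meets every interval $[u,u+c]$ with $u\geq0$.

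\subsection{Pulling back curves of bounded multiplicity}
Let $T$ be a smooth projective surface and $G$ a finite group acting on $T$, freely outside a finite set. Let $\eta:T\to V=T/G$ be the quotient map. For every curve $C\subset V$ the divisor $|G|\,C$ is Cartier, as one sees by taking norms. Pull-backs and intersection numbers on $V$ are therefore defined, with rational coefficients.

\begin{lemma}\label{lem:pullback}
Let $\pi:Y\to V$ be a surjective morphism from a smooth projective surface. There is a constant $c$ such that, for every curve $C\subset V$ and every curve $B\subset Y$ contracted by $\pi$, the coefficient of $B$ in $\pi^*C$ is at most $c\cdot\max_{t\in T}\mult_t(\eta^*C)$.
\end{lemma}

\begin{proof}
There are finitely many contracted curves, so we may fix $B$. Extend $\ord_B$ to a compositum of $k(Y)$ and $k(T)$ over $k(V)$, and let $v$ be the restriction to $k(T)$. Then $v$ is a positive multiple of a divisorial valuation, centred at a point $t$ over $\pi(B)$. Let $h$ be a local equation of $|G|\,C$ at $\pi(B)$. The coefficient in question is $v(h)/|G|$, and $h$ is also a local equation of $|G|\,\eta^*C$ at $t$.

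Up to a constant factor, $v$ is the order of vanishing along the last exceptional curve of a finite sequence of point blow-ups over $t$. The multiplicity of a strict transform does not increase along this sequence. Hence $v(h)$ is at most $\mult_t(h)$ times a constant depending only on $v$.
\end{proof}

\subsection{Covers of elliptic curves}
We call a finite morphism of smooth curves \emph{primitive} if it is separable and the extension of function fields has no proper intermediate field. We use the following theorem of Jordan, see \cite[Section 3.3]{DM}: for every integer $a$, a primitive permutation group of sufficiently large degree which contains a non-trivial element moving at most $a$ points contains the alternating group.

\begin{lemma}\label{lem:residual}
Let $D$ be a smooth projective curve of genus $g\geq2$, and let $f:D\to E$ be a primitive morphism of degree $d$ to an elliptic curve.
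\begin{enumerate}
\item[1)] In each fibre of $f$ all points have multiplicity at most $2g-1$, and at least $d-(4g-4)$ points are simple.
\item[2)] If $d$ is large enough in terms of $g$, then $D\times_ED=\Delta+\Gamma_f$ as divisors on $D\times D$, where $\Delta$ is the diagonal and $\Gamma_f$ is an integral curve with $\Gamma_f^2=2-2g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hurwitz formula $f$ is ramified, and its ramification indices satisfy $\sum_a(e_a-1)\leq 2g-2$. Hence $\sum_{e_a>1}e_a\leq4g-4$, which gives 1).

The monodromy group of $f$ is primitive. The orbits of an inertia group have the sizes $e_a$, for $a$ in the corresponding fibre. So there is a non-trivial element moving at most $4g-4$ points. For large $d$ the monodromy group is thus doubly transitive by Jordan's theorem. This means that $D\times_ED$ has exactly one component besides $\Delta$, and both are reduced since $f$ is separable.

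Finally, $\Delta+\Gamma_f$ is a fibre of the morphism $(a,a')\mapsto f(a)-f(a')$. It is therefore orthogonal to both its components, and $\Gamma_f^2=-\Delta\cdot\Gamma_f=\Delta^2=2-2g$.
\end{proof}

\subsection{Values of quadratic forms}

\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be a lattice of rank at least $8$ with a positive definite integer valued quadratic form $\|\cdot\|^2$. Let $H_1,\dots,H_r$ be proper affine subspaces of $\Lambda_\Q$. Then the positive values of $\|\cdot\|^2$ on $\Lambda\setminus\bigcup H_i$ have bounded gaps.
\end{lemma}

\begin{proof}
Choose a non-zero $\psi_0\in\Lambda$ which is parallel to none of the $H_i$. By Meyer's theorem \cite[Chapter IV]{Ser}, a positive definite rational form in at least four variables represents $1$. Applying this four times in $\psi_0^\perp$, which has dimension at least $7$, and clearing denominators, we find pairwise orthogonal vectors $\psi_1,\dots,\psi_4\in\Lambda\cap\psi_0^\perp$ with a common value $a=\|\psi_i\|^2>0$.

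Write a given integer $u\geq1$ as $u_1^2+\dots+u_4^2$. A line parallel to $\psi_0$ meets each $H_i$ at most once. So for some $u_0\in\{0,\dots,r\}$ the vector $\sum_{i=0}^4u_i\psi_i$ lies in no $H_i$. The value of the form on it is $au+u_0^2\|\psi_0\|^2=au+O(1)$.
\end{proof}

\section{Negative curves on the square of a cyclic cover}\label{sec:product}

Let $\ell\in\{2,3\}$, and let $F$ be a binary form of degree $m$ with distinct roots. We assume that $\ell\mid m$, that $p\nmid m$, and that $F(0,1)=0$. Let $D$ be the smooth projective curve with affine equation
$$
y^\ell=F(\xi,1).
$$
It has genus $g=(\ell-1)(m-2)/2$. The group $G=\mu_\ell=\langle\sigma\rangle$ acts on $y$, with quotient $\xi:D\to\PP^1$. The set $R$ of fixed points consists of the $m$ points over the roots of $F$, and we let $r_0\in R$ be the point over $\xi=0$. We write $J$ for the Jacobian of $D$. Since $D/G$ is rational, $1+\sigma+\dots+\sigma^{\ell-1}=0$ on $J$.

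\begin{definition}\label{def:admissible}
The pair $(\ell,F)$ is admissible if $g\geq5$ and one of the following holds:
\begin{enumerate}
\item[a)] $\ell=2$ and $J$ is isogenous to a power of an elliptic curve;
\item[b)] $\ell=3$, $p=2$ and $J$ is isogenous to a power of a supersingular elliptic curve.
\end{enumerate}
\end{definition}

From now on $(\ell,F)$ is admissible. In particular $m\geq 9$. Case b) is needed only for Theorem \ref{thm:rational} in characteristic two.

\begin{prop}\label{prop:degrees}
There is an elliptic curve $E$ with an automorphism $\zeta$ of order $\ell$, fixing the origin, with the following property. The degrees of the primitive morphisms $f:D\to E$ satisfying $f\circ\sigma=\zeta\circ f$ have bounded gaps.
\end{prop}

\begin{proof}
\emph{Step 1: the lattice.} We claim that there is a $\sigma$-stable elliptic curve $\iota:E\hookrightarrow J$ with the following property. Let $\zeta=\sigma|_E$, let $\mathcal K$ be the centralizer of $\zeta$ in the division algebra $\End(E)_\Q$, and put
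$$
\Lambda:=\{\varphi\in\Hom(E,J):\sigma\varphi=\varphi\zeta\}.
$$
Then $\dim_\Q\mathcal K\geq2$, the space $\Lambda_\Q$ has dimension $g$ over $\mathcal K$, and the images of the elements of $\Lambda$ generate $J$.

In case a) we have $\sigma=-1$ and any elliptic curve in $J$ will do, because over $\overline\F_p$ the ring $\End(E)$ has rank at least two.

In case b), let first $E$ be any supersingular curve with an automorphism $\zeta$ of order three, for instance $y^2+y=x^3$. The space $\Hom(E,J)_\Q$ has dimension $4g$ over $\Q$. It is the direct sum of the subspaces on which $\sigma\varphi=\varphi\zeta$ and $\sigma\varphi=\varphi\zeta^{-1}$. These are exchanged by $\varphi\mapsto\varphi j$, where $j\in\End(E)_\Q^\times$ satisfies $\zeta j=j\zeta^{-1}$. So the first subspace has dimension $g$ over $\mathcal K=\Q(\zeta)$, and its images generate $J$. We now replace $E$ by its image under a non-zero element of this subspace. The same argument applies to the new curve, and the claim follows.

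We denote by $\dagger$ the adjoint with respect to the principal polarizations. Then $\|\varphi\|^2:=\varphi^\dagger\varphi\in\Z$ is a positive definite quadratic form on $\Lambda$. As $\sigma^\dagger=\sigma^{-1}$ and $\zeta^\dagger=\zeta^{-1}$, every $\varphi\in\Lambda$ satisfies $\varphi^\dagger\sigma=\zeta\varphi^\dagger$. The morphism
$$
f_\varphi:D\to E,\qquad a\mapsto\varphi^\dagger([a-r_0]),
$$
therefore satisfies $f_\varphi\circ\sigma=\zeta\circ f_\varphi$. Moreover $f_\varphi^*=\varphi$ and $\deg f_\varphi=\|\varphi\|^2$.

Put $n=\|\iota\|^2$ and $\Lambda'=\{\psi\in\Lambda:\iota^\dagger\psi=0\}$. Since $\varphi\mapsto\iota^\dagger\varphi$ is a $\mathcal K$-linear map $\Lambda_\Q\to\mathcal K$, we have $\Lambda_\Q=\iota\mathcal K\oplus\Lambda'_\Q$. Hence $\Lambda'$ has rank at least $2(g-1)\geq8$, and $E$ together with the images of the elements of $\Lambda'$ generates $J$. We consider the homomorphisms
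$$
\varphi=\iota+n\psi,\qquad\psi\in\Lambda',
$$
for which $\deg f_\varphi=n+n^2\|\psi\|^2$.

\emph{Step 2: intermediate curves of genus one.} We have $\iota^\dagger\varphi=[n]$, so the group scheme $\ker\varphi$ is contained in $E[n]$. On $E[n]$ the maps $\varphi$ and $\iota$ agree. Hence $\ker\varphi$ is trivial. If $f_\varphi$ factored through a morphism $u:E'\to E$ of degree greater than one, with $E'$ of genus one, then $\ker\varphi$ would contain the non-trivial group scheme $\ker u^*$. So there is no such factorization. In particular $f_\varphi$ is separable, since an inseparable morphism to $E$ factors through a relative Frobenius $E'\to E$.

\emph{Step 3: intermediate curves of higher genus.} Suppose that $f_\varphi$ factors through $h:D\to D'$, where $\deg h\geq2$ and $g(D')\geq2$. Then $h$ is separable, so $\deg h\leq g-1$ and $g(D')<g$. The image of $\varphi$ lies in the image of $\varepsilon=h^*h_*\in\End(J)$, which is a proper abelian subvariety. We have $\varepsilon^\dagger=\varepsilon$ and $\varepsilon^2=(\deg h)\varepsilon$, whence
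$$
\Tr(\varepsilon\varepsilon^\dagger)=2g(D')(\deg h)^2\leq2g(g-1)^2.
$$
The Rosati form is positive definite, so only finitely many $\varepsilon$ occur. Let $A_1,\dots,A_r$ be their images.

The set $H_i$ of those $\psi\in\Lambda'_\Q$ for which $\iota+n\psi$ vanishes in $\Hom(E,J/A_i)_\Q$ is empty or an affine subspace. It is not all of $\Lambda'_\Q$, since $E$ and the images of the elements of $\Lambda'$ generate $J$. For $\psi\in\Lambda'\setminus\bigcup H_i$ the morphism $f_\varphi$ is primitive, and we conclude by Lemma \ref{lem:lattice}.
\end{proof}

Fix a finite field $\F_{q_0}$ over which $D$, $\sigma$ and the points of $R$ are defined. For $q=q_0^e$ with $e\geq1$, let $\Fr_q:D\to D$ be the $q$-th power Frobenius endomorphism. For $f$ as in Proposition \ref{prop:degrees}, of sufficiently large degree $d$, we set
$$
\Gamma_{f,q}:=(\mathrm{id}\times\Fr_q)^*\Gamma_f\subset D\times D.
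$$
We let $G$ act diagonally on $D\times D$. The action is free outside $R\times R$.

\begin{prop}\label{prop:gamma}
The divisor $\Gamma_{f,q}$ is a $G$-invariant integral curve, and the following hold.
\begin{enumerate}
\item[1)] $\Gamma_{f,q}^2=-(2g-2)q$ and $\Gamma_{f,q}\cdot(D\times\{r_0\})=d-1$.
\item[2)] The multiplicity of $\Gamma_{f,q}$ at every point is at most $2g-1$.
\item[3)] It meets $D\times\{r_0\}$ transversally in at least $d-4g+3$ points.
\item[4)] It passes through a point $(r,r')\in R\times R$ with $r'\neq r_0$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\mathrm{id}\times\Fr_q$ is a finite homeomorphism of degree $q$ which commutes with $G$. The curve $\Gamma_f$ is $G$-invariant because $f$ is equivariant. So $\Gamma_{f,q}$ is irreducible and $G$-invariant, and its square is $q\,\Gamma_f^2$.

For every $a'\in D$, the restriction of $\Gamma_{f,q}$ to $D\times\{a'\}\cong D$ is the divisor
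$$
f^*\bigl(f(\Fr_qa')\bigr)-[\Fr_qa'].
$$
It has degree $d-1$. By Lemma \ref{lem:residual} its coefficients are at most $2g-1$, and at least $d-4g+3$ of them equal one. This shows that $\Gamma_{f,q}$ is reduced and proves 1), 2) and 3).

The set $f(R)$ consists of fixed points of $\zeta$, of which there are at most four. As $m-1>4$, there are distinct $r,r'\in R\setminus\{r_0\}$ with $f(r)=f(r')$. Since $\Fr_qr'=r'$, the point $(r,r')$ lies on $\Gamma_{f,q}$.
\end{proof}

\section{Contracting a fibre component}\label{sec:contract}

We keep the notation of Section \ref{sec:product}. Let $\eta:D\times D\to V$ be the quotient by $G$. We write $(\xi,y)$ and $(\tau,y')$ for the coordinates on the two factors. Then $V$ is the normalization of $\PP^1\times\PP^1$ in the field
$$
k(V)=k(\xi,\tau,\theta),\qquad\theta=y'/y,\qquad\theta^\ell=\frac{F(\tau,1)}{F(\xi,1)}.
$$
The reduced fibre of $V$ over $\tau=0$ is $\Sigma_V:=\eta(D\times\{r_0\})$, and $\xi$ identifies it with $\PP^1$. Our aim is to find a surface over $V$ on which $\Sigma_V$ becomes a $(-1)$-curve.

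Let $S\subset\PP^3$ be the smooth surface $F(x,z)=F(t,w)$. It meets each of the lines $x=z=0$ and $t=w=0$ transversally in $m$ points. Let $S_1$ be the blow-up of $S$ at these $2m$ points. The functions $\xi=x/z$ and $\tau=t/w$ define a morphism $S_1\to\PP^1\times\PP^1$. It lifts to a morphism $S_1\to V$ by setting $\theta=(z/w)^{m/\ell}$. For each $(r,r')\in R\times R$, the strict transform of the line $\{\xi=\xi(r),\ \tau=\xi(r')\}\subset S$ is contracted to the point $\eta(r,r')$.

Now fix a power $Q$ of $p$, allowing $Q=1$, and consider the affine surface
\begin{equation}\label{eq:U}
U:\quad F(x,s^Q)=F(t,1)
\end{equation}
with coordinates $x,s,t$. It maps to $S$ by $(x:s^Q:t:1)$. In terms of $\xi=x/s^Q$ and $\tau=t$ its equation reads $s^{mQ}=F(\tau,1)/F(\xi,1)$, which is irreducible by Eisenstein's criterion. Thus
\begin{equation}\label{eq:kummer}
k(U)=k(V)(s),\qquad s^\delta=\theta,\qquad\delta:=[k(U):k(V)]=mQ/\ell.
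\end{equation}

The origin $o$ is a smooth point of $U$ with local coordinates $x,s$, because $t=0$ is a simple root of $F(t,1)$. By resolution of singularities for surfaces \cite{Lip}, there is a smooth projective model of $U$ containing a neighbourhood of $o$. We blow it up $Q$ times, first at $o$ and then along the successive strict transforms of $x=0$. This makes the ideal $(x,s^Q)$ invertible, so the map to $S_1$ becomes a morphism near the preimage of $o$. The last exceptional curve $\Sigma$ is a $(-1)$-curve, on which $\tau$ vanishes and $\xi$ is a coordinate. After further blow-ups away from $\Sigma$ we obtain a smooth projective surface $Y$ with morphisms
$$
\pi:Y\longrightarrow S_1\longrightarrow V,\qquad\deg\pi=\delta,\qquad\pi_*\Sigma=\Sigma_V.
$$
Finally, we let $X$ be the smooth projective surface obtained from $Y$ by contracting $\Sigma$. For $Q=1$ we take $Y=S_1$, so that $X$ is the blow-up of $S$ at $2m-1$ points.

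\begin{prop}\label{prop:curves}
Put $\alpha=\delta(2g-2)/\ell$. For every $f$ as in Proposition \ref{prop:degrees}, of sufficiently large degree $d$, and every $q=q_0^e$, there is an integral curve $C_{f,q}\subset X$ with
$$
-C_{f,q}^2=\alpha q-\frac{d^2}{\ell^2}+O(d).
$$
Moreover, there is a curve $A\subset X$ with $1\leq A\cdot C_{f,q}=O(1)$. The implied constants and the lower bound for $d$ do not depend on $f$ and $q$.
\end{prop}

\begin{proof}
Let $C_V=\eta(\Gamma_{f,q})$. Since $\eta$ is \'etale in codimension one, we have $\eta^*C_V=\Gamma_{f,q}$ and $\eta^*\Sigma_V=D\times\{r_0\}$. By Proposition \ref{prop:gamma},
\begin{equation}\label{eq:onV}
C_V^2=-\frac{(2g-2)q}{\ell},\qquad C_V\cdot\Sigma_V=\frac{d-1}{\ell}.
\end{equation}

We first check that $C_V$ stays integral in $Y$. For $d$ large, $\Gamma_{f,q}$ meets $D\times\{r_0\}$ transversally at a point $(a,r_0)$ where $y$ has neither a zero nor a pole. At this point $\eta$ is \'etale, and $y'$ is a local equation of $D\times\{r_0\}$. So $\theta$ restricts to a rational function on $C_V$ with a simple zero at a smooth point. By Eisenstein's criterion, $s^\delta-\theta$ is irreducible over $k(C_V)$.

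Let $\mathcal O$ be the local ring of $V$ along $C_V$. It follows that $\mathcal O[s]/(s^\delta-\theta)$ is a discrete valuation ring with the same uniformizer as $\mathcal O$. By (\ref{eq:kummer}) there is exactly one curve $C_Y\subset Y$ dominating $C_V$, and
$$
\pi^*C_V=C_Y+Z,
$$
where $Z$ is an effective $\Q$-divisor supported on curves contracted by $\pi$.

By Lemma \ref{lem:pullback} and Proposition \ref{prop:gamma}, item 2), the coefficients of $Z$ are bounded independently of $f$ and $q$. As $\pi^*C_V\cdot Z=0$, the projection formula and (\ref{eq:onV}) give
$$
C_Y^2=\delta\,C_V^2+Z^2=-\alpha q+O(1),\qquad C_Y\cdot\Sigma=C_V\cdot\Sigma_V-Z\cdot\Sigma=\frac d\ell+O(1).
$$
Let $C_{f,q}$ be the image of $C_Y$ in $X$. Then $C_{f,q}^2=C_Y^2+(C_Y\cdot\Sigma)^2$, which proves the formula.

For the last assertion take $(r,r')$ as in Proposition \ref{prop:gamma}, item 4). The point $\eta(r,r')$ lies on $C_V$ but not on $\Sigma_V$, and its preimage in $Y$ contains a curve. Hence the part $Z'$ of $Z$ lying over this point is non-zero, and $C_Y\cdot Z'=-Z'^2>0$ by the Hodge index theorem. So some component $B$ of $Z'$ satisfies $1\leq C_Y\cdot B=-Z\cdot B=O(1)$. Since $B$ is disjoint from $\Sigma$, we can take for $A$ its image in $X$.
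\end{proof}

\begin{thm}\label{thm:general}
Let $(\ell,F)$ be admissible, let $Q\geq1$ be a power of $p$, and let $X$ be the surface constructed above. Then the positive integers of the form $-C_{f,q}^2$ have square root gaps. In particular so does $\Neg(X)$.
\end{thm}

\begin{proof}
Let $N$ be a large real number, and choose $q=q_0^e$ with $2N\leq\alpha q<2q_0N$. By Proposition \ref{prop:degrees} there is an $f$ whose degree satisfies
$$
d=\ell\sqrt{\alpha q-N}+O(1).
$$
Then $d$ is comparable to $\sqrt N$, so Proposition \ref{prop:curves} applies and gives
$$|-C_{f,q}^2-N|\leq c\sqrt N$$
with $c$ independent of $N$. Applying this to $N+2c\sqrt N$ in place of $N$, we find a value in $[N,N+4c\sqrt N]$ for all large $N$. The remaining $N\geq 1$ are covered by enlarging the constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
If $p$ is odd, let $\ell=2$ and let $Q\geq11$ be a power of $p$. If $p=2$, let $\ell=3$ and $Q=8$. Take
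$$
F(x,z)=x^Qz-xz^Q,\qquad m=Q+1.
$$
Then $\ell\mid m$ and $g=(\ell-1)(Q-1)/2\geq5$. The curve $D$ is a quotient of the Hermitian curve $y^{Q+1}=F(x,z)$, which over $k$ is isomorphic to the Fermat curve of degree $Q+1$. The Jacobian of the latter is isogenous to a power of a supersingular elliptic curve \cite{SK}, hence so is $J$. Thus $(\ell,F)$ is admissible.

We apply Theorem \ref{thm:general} with the same $Q$. It remains to see that $X$ is rational. Equation (\ref{eq:U}) reads
$$
x^Qs^Q-xs^{Q^2}=t^Q-t.
$$
With $v=xs-t$ it becomes $v^Q-v=x(s^{Q^2}-s)$. So $x$ and $t=xs-v$ lie in $k(s,v)$, and $k(X)=k(U)=k(s,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
The form $F$ has degree $12$ and has distinct roots modulo every prime $p\geq7$. Hence $S$ is smooth over $\Z[1/30]$, the centre of the blow-up is \'etale over this ring, and $X$ is smooth. The curve $D$ given by $y^2=F(\xi,1)$ has genus $5$ and good reduction at these primes.

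Its Jacobian is known to be isogenous to the fifth power of an elliptic curve \cite{Pau}; we recall the argument. The form $F$ is Klein's invariant of the binary icosahedral group, so $A_5$ acts on $D_\C$. The space of holomorphic differentials is $\mathrm{Sym}^4\C^2$, the irreducible representation of dimension five, which is defined over $\Q$. So the image of $\Q[A_5]$ in $\End(J_\C)_\Q$ is the matrix algebra $M_5(\Q)$. By specialization, $\End(J_{\overline\F_p})_\Q$ contains $M_5(\Q)$ as a unital subalgebra for every $p\geq7$. Therefore $J_{\overline\F_p}$ is isogenous to the fifth power of an elliptic curve.

So $(2,F)$ is admissible, and we apply Theorem \ref{thm:general} with $Q=1$.
\end{proof}

\section{Applications to sparsity and to Zariski denominators}\label{sec:app}

A set with square root gaps has at least $c\sqrt M$ elements in $[1,M]$, for some $c>0$ and all large $M$.

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
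For 1), let $\nu$ be a common denominator of $a_1,\dots,a_r,b$, and let $j$ be minimal with $p^j>\nu M$. A power of $p$ takes at most $j+1$ values modulo $p^j$. So the integers $\nu(b+\sum a_ip^{e_i})$ take at most $(j+1)^r$ values modulo $p^j$. Hence a set as in 1) contains $O((\log M)^r)$ integers in $[1,M]$, and finitely many such sets cannot cover $\Neg(X)$.

For 2), let $\mathcal A\supset\Neg(X)$ be recognized by an automaton with $n$ states, reading expansions in base $b$ from the most significant digit. Choose a word $\omega$, beginning with $1$, which leads to a strongly connected set of states that cannot be left. Since $\Neg(X)$ has square root gaps, the expansion of one of its elements begins with $\omega$. So this set of states contains an accepting one. It follows that for every word $\omega'$ of length $j$, the word $\omega\omega'$ extends by fewer than $n$ digits to the expansion of an element of $\mathcal A$. Thus $\mathcal A$ has at least $b^j$ elements below $b^{|\omega|+j+n}$, for every $j$.

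Item 1) with $r=1$ contradicts (\ref{eq:question}). The relative question concerns geometrically integral curves defined over the residue fields of the base, so we add a word on fields of definition. The N\'eron--Severi group of a surface over $\overline\F_p$ is generated by classes defined over a finite field, and a negative curve is the only integral curve in its numerical class. Hence all negative curves are defined over one finite field. Take the surface of Theorem \ref{thm:arith} and a prime $p\geq7$. Choose a number field $K$ with a prime over $p$ whose residue field contains this finite field. The base change of $X$ to $\mathcal O_K[1/30]$ is then a counterexample.
\end{proof}

We now turn to Zariski decompositions. The passage from negative curves to denominators follows \cite{BPS}; for the denominators of volumes see also \cite{BHKN}.

\begin{cor}\label{cor:zariski}
Let $X$ be as in Theorem \ref{thm:general}. There is $c>0$ such that, for all large $M$, at least $c\sqrt M$ integers in $[1,M]$ occur as the exact denominator of a coefficient in the negative part of a big integral divisor on $X$. The same holds for the denominators of the volumes of such divisors.
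\end{cor}

\begin{proof}
Let $C=C_{f,q}$ with $N=-C^2>0$, and let $A$ be as in Proposition \ref{prop:curves}. Take an ample divisor $H$ and an integer $j$ so large that $L=A+jNH$ is ample. Then $L\cdot C\equiv A\cdot C \pmod N$. For an integer $u>(L\cdot C)/N$, the Zariski decomposition of $L+uC$ is
$$
L+uC=\Bigl(L+\frac{L\cdot C}{N}\,C\Bigr)+\Bigl(u-\frac{L\cdot C}{N}\Bigr)C,
$$
and the volume is $L^2+(L\cdot C)^2/N$. The two denominators are therefore $N/\gcd(N,A\cdot C)$ and $N/\gcd(N,(A\cdot C)^2)$. Since $A\cdot C$ is positive and bounded, each denominator arises from boundedly many values of $N$. The statement follows from Theorem \ref{thm:general}.
\end{proof}

\begin{remark}
The informal question of \cite{CvD}, whether negative self-intersections are ``not too scattered'', can be made precise in several ways. Our results exclude every version which forces $\Neg(X)$ to have $o(\sqrt M)$ elements below $M$, or to lie in an automatic set of density zero. We do not know whether the exponent $1/2$ in the size of the gaps can be lowered, nor whether $\Neg(X)$ always has density zero.
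\end{remark}

\begin{thebibliography}{BHKN}

\bibitem[BHK+]{BHK} Th. Bauer, B. Harbourne, A. L. Knutsen, A. K\"uronya, S. M\"uller-Stach, X. Roulleau, T. Szemberg, \emph{Negative curves on algebraic surfaces}, Duke Math. J. 162 (2013), 1877--1894.

\bibitem[BHKN]{BHKN} Th. Bauer, B. Harbourne, A. K\"uronya, M. Nickel, \emph{Bounded volume denominators and bounded negativity}, arXiv:1904.07486.

\bibitem[BPS]{BPS} Th. Bauer, P. Pokora, D. Schmitz, \emph{On the boundedness of the denominators in the Zariski decomposition on surfaces}, J. Reine Angew. Math. 733 (2017), 251--259.

\bibitem[CvD]{CvD} R. Cheng, R. van Dobben de Bruyn, \emph{Unbounded negativity on rational surfaces in positive characteristic}, J. Reine Angew. Math. 783 (2022), 217--226; arXiv:2103.02172.

\bibitem[Der]{Der} H. Derksen, \emph{A Skolem--Mahler--Lech theorem in positive characteristic and finite automata}, Invent. Math. 168 (2007), 175--224.

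\bibitem[DM]{DM} J. D. Dixon, B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem[Har]{Har} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Lip]{Lip} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978), 151--207.

\bibitem[Pau]{Pau} J. Paulhus, \emph{Elliptic factors in Jacobians of hyperelliptic curves with certain automorphism groups}, ANTS X, Open Book Series 1 (2013), 487--505.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem[Shi]{Shi} T. Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. 211 (1974), 233--236.

\bibitem[SK]{SK} T. Shioda, T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. 31 (1979), 97--115.

\end{thebibliography}

\end{document}
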